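\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\medskip\noindent{\em(Step #1)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Ergodic Gibbs measures of infinite free energy: the Funaki--Spohn classification without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ergodic Gibbs measures of a uniformly convex gradient model on $\Z^d$ are classified by their slope, provided that the gradients have a second moment. We decide whether this proviso is needed. It is superfluous for $d=2$. For every $d\geq 3$ it is not: there are potentials $V$, arbitrarily close to the quadratic one, which have uncountably many ergodic Gibbs measures of infinite specific free energy at every temperature. The deviation of $V'$ from a linear function in these examples may grow as slowly as we please, whereas a bounded deviation never produces such measures. The counterexamples persist for integer heights and in the presence of a mass.
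\end{abstract}

\maketitle

\section{Introduction}

The theorem of Funaki and Spohn, that an equilibrium state of a convex random interface is determined by its slope, is a cornerstone of the theory of gradient models. It carries a moment assumption.

In this paper we ask whether translation invariance makes that assumption automatic. We prove that it does in dimension $2$, and that it does not in any higher dimension.

\subsection{The Funaki--Spohn theorem: from tempered to arbitrary states}

Consider height functions $\phi$ on $\Z^d$ with formal energy $\sum_{x\sim y}V(\phi(y)-\phi(x))$, where $V$ is even and $V''$ lies between two positive constants. Funaki and Spohn \cite{FS} proved that for each slope there is exactly one ergodic gradient Gibbs measure which is \emph{tempered}, meaning that its gradients are square integrable. Sheffield \cite{Sh} developed the theory for general convex potentials and for integer heights, working with measures of finite specific free energy.

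Without translation invariance some growth condition is clearly needed, since any harmonic function can be added to a Gaussian free field. With translation invariance the matter is much less clear. The problem is whether ergodic Gibbs measures of infinite specific free energy exist at all; compare \cite[Chapter 10]{Sh}.

\subsection{The Gaussian case: stationary harmonic functions}

For $V(t)=t^2/2$ and real heights, the problem amounts to asking whether a stationary random harmonic function can be nonconstant. See the first footnote of \cite{BR} for this observation and its source. The latter question goes back to Levine, Murugan, Peres and Ugurcan \cite{LMPU}.

On $\Z^2$ the answer is negative, by the Liouville theorem of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS}. Bou-Rabee, Cooperman and Ganguly \cite{BCG} extended that theorem to periodic planar graphs.

\subsection{Bou-Rabee's theorem, and variable conductances}

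Bou-Rabee \cite{BR} recently proved that stationary harmonic functions on $\Z^d$ are constant for every $d$, which settles the Gaussian case. For uniformly elliptic conductances he proved the same statement when $d=2$. For $d\geq3$ he constructed random conductances, varying from bond to bond, for which it fails.

These results leave open the anharmonic case, in which the Hamiltonian is deterministic and treats all bonds alike.

\subsection{Goal of this paper: the anharmonic case}

We show that for $d\ge3$ the Gaussian result is unstable. A perturbation of $V'(t)=t$ which is unbounded, however slowly it grows, can create ergodic Gibbs measures with arbitrarily heavy tails. A bounded perturbation cannot, and in the plane no uniformly convex potential can. As far as we know, these are the first non-tempered ergodic Gibbs measures for a translation invariant, uniformly convex gradient model.

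\subsection{What is new, and what is borrowed}

Building a stationary solution on nested cells separated by thin corridors goes back to Weiss \cite{We}. Solutions supported on a diagonal plane of $\Z^3$ appear in \cite{BLMS}. The idea of gluing such planes together and repairing the error by a change of coefficients is Bou-Rabee's \cite[Theorem 1.6]{BR}. Our two positive results use his Liouville theorems as black boxes.

We cannot change coefficients bond by bond. The force on a bond is a fixed odd function of its gradient, and a solution on a diagonal plane has the same gradient, up to sign, along a whole line of bonds. The main new ingredient is a solution supported on three adjacent planes, in which each bond touching the middle plane has a gradient shared with no other bond. After multiplication by a large constant, these bonds sample $V'$ at widely separated points, and so their forces can be prescribed independently.

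\subsection{Organization and main results of the paper}

Section~\ref{s2} states the problem, the main results (Theorems~\ref{main} and~\ref{pos}) and some examples. Section~\ref{s3} contains the central construction, Theorem~\ref{ground}. In Section~\ref{s4} we pass between zero and positive temperature and deduce Theorem~\ref{main}. Section~\ref{s5} proves Theorem~\ref{pos}.

\section{The problem, main results, and examples of universal potentials}\label{s2}

\subsection{Funaki--Spohn theory}

Let $d\ge2$, and let $\e_1,\dots,\e_d$ be the unit vectors of $\Z^d$. For a nearest neighbor bond $b=(x,y)$ put $\nabla\phi(b)=\phi(y)-\phi(x)$. A \emph{current} is a function $J$ on bonds with $J(y,x)=-J(x,y)$. We write
\[
\dv J(x)=\sum_{y\sim x}J(x,y),\qquad \Delta=\dv\nabla .
\]
In sums over bonds, each unoriented bond is counted once. A bond \emph{meets} a set if at least one endpoint belongs to it, and is \emph{inside} the set if both do.

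A \emph{potential} is an even ${\rm C}^2$ function $V:\R\to\R$ such that
\begin{equation}\label{conv}
0<c_-\le V''\le c_+<\infty .
\end{equation}
We may and do assume $c_-\le1\le c_+$. Fix a mass $m\ge0$, an inverse temperature $\beta>0$, and a set of heights $\bS\in\{\R,\Z\}$, equipped with Lebesgue or counting measure. For finite $\Lambda\subset\Z^d$ put
\[
H_\Lambda(\phi)=\sum_{b\text{ meets }\Lambda}V(\nabla\phi(b))+\frac{m^2}2\sum_{x\in\Lambda}\phi(x)^2 .
\]
Let $\gamma_\Lambda$ be the kernel which keeps $\phi$ outside $\Lambda$ and resamples it in $\Lambda$ with density proportional to $\exp(-\beta H_\Lambda)$. We write $[\phi]$ for $\phi$ if $m>0$, and for $\nabla\phi$ if $m=0$. In both cases $\gamma_\Lambda$ acts on $[\phi]$.

\begin{definition}
A \emph{Gibbs measure} is a law $\mu$ of $[\phi]$ such that $\mu\gamma_\Lambda=\mu$ for all finite $\Lambda$. (For $m=0$ this is a gradient Gibbs measure.) It is \emph{ergodic} if it is invariant and ergodic under the translations of $\Z^d$. It is \emph{tempered} if $\E[\nabla\phi(b)^2+m^2\phi(x)^2]<\infty$ for all $b$ and $x$.
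\end{definition}

\begin{theorem}[Funaki--Spohn \cite{FS}]\label{FS}
Let $m=0$ and $\bS=\R$. For each $a\in\R^d$ there is exactly one tempered ergodic Gibbs measure $\mu_a$ with $\E[\phi(\e_i)-\phi(0)]=a_i$ for all $i$.
\end{theorem}

\noindent{\bf Problem.} \emph{Is every ergodic Gibbs measure tempered?}

\begin{remark}\label{sfe}
Let $m=0$. For a box $\Lambda$, put $U_\Lambda=\sum_{b\text{ inside }\Lambda}V(\nabla\phi(b))$. Let $F_\Lambda$ be the relative entropy of the law of the gradients inside $\Lambda$ with respect to the finite measure with density $\exp(-\beta U_\Lambda)$. The \emph{specific free energy} of \cite{Sh} is the limit of $F_\Lambda/|\Lambda|$. The entropy inequality gives
\[
\tfrac\beta2\,\E\, U_\Lambda\le F_\Lambda+\log\int \exp(-\beta U_\Lambda/2),
\]
and the integral is finite. So an invariant measure which is not tempered has infinite specific free energy.
\end{remark}

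\subsection{Dimensions three and higher: non-tempered states}

\begin{definition}\label{univ}
A potential $V$ is \emph{universal}, with constant $K$, if $f(t):=V'(t)-t$ has the following property. For every continuous $g:(0,\infty)\to\R$ and every compact interval $I\subset(0,\infty)$, there are arbitrarily large $M$ such that
\[
|f(Mt)-g(t)|\le K\qquad\text{for all }t\in I .
\]
\end{definition}

\begin{theorem}\label{main}
Let $d\ge3$ and let $V$ be universal. Let $m\ge0$, $\beta>0$ and $\bS\in\{\R,\Z\}$ be arbitrary. For every nondecreasing unbounded $\Psi:[0,\infty)\to[0,\infty)$ there is an ergodic Gibbs measure with
\[
\E\,\Psi\big(|\phi(\e_1)-\phi(0)|\big)=\infty .
\]
Moreover, there are uncountably many ergodic Gibbs measures which are not tempered. When $m=0$ they all have infinite specific free energy.
\end{theorem}

The mass may be as large as we like. Thus, even where Dobrushin's criterion \cite{Do} gives uniqueness among Gibbs measures with bounded moments, uniqueness can fail among translation invariant ones.

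\subsection{The plane, and bounded perturbations: all states are tempered}

\begin{theorem}\label{pos}
Let $m=0$, $\beta>0$ and $\bS\in\{\R,\Z\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $d=2$;
\item[(b)] $d\geq2$ is arbitrary, and $V'(t)-\kappa t$ is bounded for some $\kappa>0$.
\end{itemize}
Then every ergodic Gibbs measure is tempered. If $\bS=\R$, every translation invariant Gibbs measure is a mixture of the measures $\mu_a$ of Theorem~\ref{FS}.
\end{theorem}

\subsection{Examples of universal potentials}

By separability, we can fix smooth functions $g_n$, $n\ge1$, supported in $[1/n,n]$, with this property: for each $g$ and $I$ as in Definition~\ref{univ}, we have $|g_n-g|\le1$ on $I$ for infinitely many $n$. Then $V$ is universal, with $K=2$, as soon as the following holds for every $n$:
\begin{equation}\label{On}
\text{there is }M\ge n\text{ with }\max_{1/n\le t\le n}|f(Mt)-g_n(t)|<1 .
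\end{equation}

\begin{example}[Slow perturbations of the Gaussian potential]\label{slow}
Let $0<\varepsilon<1$, and let $w\ge0$ be nondecreasing and unbounded. Choose $M_n\ge n$ increasing so fast that the intervals $[M_n/n,nM_n]$ are disjoint and tend to infinity, and that
\[
\|g_n'\|_\infty\le\varepsilon M_n,\qquad \|g_n\|_\infty\le w(M_n/n).
\]
Let $f$ be the odd function equal to $\sum_n g_n(t/M_n)$ for $t\geq0$. Then $V'(t)=t+f(t)$ defines a smooth universal potential with
\[
|V''-1|\le\varepsilon,\qquad |V'(t)-t|\le w(|t|).
\]
So boundedness in Theorem~\ref{pos}(b) cannot be weakened to any growth condition.
\end{example}

\begin{example}[Generic potentials]
Fix $c_-<1<c_+$. The potentials satisfying \eqref{conv} and $V(0)=0$ form a complete metric space under locally uniform convergence of $V''$. For each $n$, condition \eqref{On} is open.

It is also dense. Since $f'$ may take both signs, we can keep $f$ on any given interval $[-T,T]$ and make it vanish outside a larger one. We then add the odd extension of $g_n(t/M)$, with $M$ large. By Baire's theorem, the universal potentials form a residual set.
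\end{example}

\begin{example}[An explicit analytic potential]
Let $\zeta$ be the Riemann zeta function, and put
\[
V'(t)=t+\varepsilon\operatorname{Im}\zeta\big(\tfrac34+{\rm i}\arsinh t\big).
\]
This function is odd. Since $\zeta'$ grows at most polynomially on the line $\operatorname{Re}s=3/4$, condition \eqref{conv} holds for small $\varepsilon>0$.

Voronin's theorem, in the form given in \cite[Chapter 1]{St}, says that a continuous zero-free function on a compact segment of this line is uniformly approximated by $\zeta(s+{\rm i}\tau)$, to any accuracy, for arbitrarily large $\tau$. Apply it to the function $\frac34+{\rm i}\log t\mapsto1+{\rm i}g(t)/\varepsilon$, $t\in I$, and put $2M=\exp\tau$. Since $\arsinh(Mt)=\tau+\log t+O(M^{-2})$ on $I$, the potential $V$ is universal.
\end{example}

\begin{remark}
We do not classify all potentials when $d\ge3$. For instance, if $V'(t)-t$ is monotone and grows like $\log t$, then neither theorem applies. Potentials violating \eqref{conv} are not treated here.
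\end{remark}

\section{Existence of stationary approximate ground states}\label{s3}

A ground state solves $\dv V'(\nabla u)=m^2u$. It will be enough to solve this equation up to a bounded error in the force on each bond.

\begin{definition}
An \emph{approximate ground state} with constant $K$ is a pair $(u,J)$, consisting of a function $u:\Z^d\to\R$ and a current $J$, such that
\begin{equation}\label{ags}
\dv J=m^2u\quad\text{at every site},\qquad |J-V'(\nabla u)|\le K\quad\text{on every bond}.
\end{equation}
\end{definition}

Here is the main result of this section.

\begin{theorem}\label{ground}
Let $d\ge3$ and $m\ge0$, and let $V$ be universal with constant $K$. Let $T_3,T_4,\dots$ be any positive numbers. There is a stationary ergodic random pair $(u,J)$ which almost surely satisfies \eqref{ags}, and for which
\begin{equation}\label{tail}
\bP\big(|u(\e_1)-u(0)|\ge T_k\big)\ge p_k:=2^{-3k-2}\qquad\text{for all }k\ge3 .
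\end{equation}
\end{theorem}

It suffices to treat $d=3$. Indeed, for $d>3$ we let $(u,J)$ be constant in the remaining coordinates, with $J=0$ on bonds in those directions, and use $V'(0)=0$. So let $d=3$ for the rest of this section, and put
\[
\ell(x)=(\ell_1,\ell_2,\ell_3)=(x_2+x_3,\ x_1+x_3,\ x_1+x_2).
\]
The map $\ell$ identifies $\Z^3$ with the integer triples of even sum. In these coordinates the steps $\pm\e_1,\pm\e_2,\pm\e_3$ become $\pm(0,1,1)$, $\pm(1,0,1)$, $\pm(1,1,0)$.

\begin{definition}
For even $L\ge8$ define
\begin{align*}
C_L&=\{x:\ 2\le\ell_i\le L-2\text{ for all }i\}&&\text{(the \emph{cell})},\\
\overline C_L&=\{x:\ 1\le\ell_i\le L-1\text{ for all }i\},\\
R_L&=\{x:\ \ell_i\in L\Z+\{-1,0,1\}\text{ for some }i\}&&\text{(the \emph{walls})},\\
P_L&=\{x:\ \ell_i\in L\Z\text{ for some }i\}&&\text{(their \emph{middle planes})},
\end{align*}
and let $\Gamma_L=\{x:\ell(x)\in(L\Z)^3\}$, a subgroup of index $L^3/2$.
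\end{definition}

The set $\overline C_L$ contains all neighbors of $C_L$. The $\Gamma_L$-translates of $\overline C_L$ partition the complement of $P_L$, and those of $C_L$ partition the complement of $R_L$. A bond which does not meet $R_L$ is inside one translate of $C_L$. The cell $C_{2L}$ is the disjoint union of eight translates of $C_L$ and the set
\[
R'=R_L\cap C_{2L}=\{x\in C_{2L}:\ |\ell_i-L|\le1\text{ for some }i\}.
\]

We need three preparatory propositions. The first supplies solutions of the linear equation that live on the walls.

\begin{proposition}\label{walls}
For every finite set $\mathcal B$ of unoriented bonds there is $W:\Z^3\to\R$ such that:
\begin{itemize}
\item[(i)] $\Delta W=m^2W$ everywhere, and $W=0$ outside $R_L$;
\item[(ii)] $\nabla W(b)\ne0$ for every $b\in\mathcal B$ which meets $R_L$;
\item[(iii)] if $b\in\mathcal B$ meets $P_L$, then $|\nabla W(b')|\ne|\nabla W(b)|$ for all $b'\in\mathcal B\setminus\{b\}$.
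\end{itemize}
\end{proposition}

\begin{proof}
{\em(Step 1)} Define $\lambda>1$ by $\lambda+\lambda^{-1}=6+m^2$, and put $\sigma=\lambda-\lambda^{-1}$. Call $\{\ell_3=n\}$ the \emph{layer} $n$. Consider a function which equals $(-1)^{x_1}q(x_1,x_3)$ on layer $n$ and vanishes elsewhere. Its image under $\Delta-m^2$ is $(-1)^{x_1}$ times
\[
\begin{cases}
q(x_1,x_3+1)+q(x_1,x_3-1)-(\lambda+\lambda^{-1})q(x_1,x_3)&\text{on layer }n,\\
q(x_1,x_3)-q(x_1\mp1,x_3)&\text{on layer }n\pm1,
\end{cases}
\]
and is zero on all other layers. Let $A_n$ be the function obtained from $q=\lambda^{x_3}$. The formula gives
\[
(\Delta-m^2)A_n=0,\qquad(\Delta-m^2)(x_1A_n)=A_{n+1}-A_{n-1},\qquad(\Delta-m^2)(x_3A_n)=\sigma A_n .
\]
Therefore
\[
B_n:=\sigma x_1A_n-x_3A_{n+1}+x_3A_{n-1}
\]
also satisfies $(\Delta-m^2)B_n=0$.

Let $\mathcal W$ be the linear span of $A_{n-1},A_n,A_{n+1},B_n$ for $n\in L\Z$, and of the functions obtained from these by permuting the coordinates. Such permutations permute the forms $\ell_i$, so every $W\in\mathcal W$ satisfies (i). Since $\lambda\ne1$, we also have
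\begin{equation}\label{meet}
\nabla A_r(b)\ne0\quad\Longleftrightarrow\quad b\text{ meets layer }r .
\end{equation}
Hence the linear form $W\mapsto\nabla W(b)$ on $\mathcal W$ is nonzero whenever $b$ meets $R_L$.

\step2 Let $b$ meet $P_L$. Suppose that, for a bond $b'$ and a sign $\epsilon$,
\begin{equation}\label{same}
\nabla W(b')=\epsilon\,\nabla W(b)\qquad\text{for all }W\in\mathcal W .
\end{equation}
We claim that $b'=b$ as unoriented bonds. By symmetry, assume that $b$ meets layer $n\in L\Z$. By \eqref{meet}, $b$ and $b'$ meet the same layers among $n-1,n,n+1$. Reversing an orientation only changes $\epsilon$, so there are two cases.

In the first case $b=(x,x+\e_3)$ and $b'=(x',x'+\e_3)$ both lie in layer $n$. Then
\[
\nabla A_n(b)=(\lambda-1)A_n(x),\qquad\nabla B_n(b)=\sigma x_1\nabla A_n(b),
\]
and likewise for $b'$. As $|A_n(x)|=\lambda^{x_3}$, condition \eqref{same} gives first $x_3'=x_3$ and then $x_1'=x_1$. Thus $x'=x$.

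In the second case $b=(x,y)$ and $b'=(x',y')$, with $x,x'$ in layer $n$ and $y,y'$ in layer $n+s$, where $s=\pm1$. Then $y_3=x_3$, and
\begin{gather*}
\nabla A_n(b)=-A_n(x),\qquad\nabla A_{n+s}(b)=A_{n+s}(y),\\
\nabla B_n(b)=\sigma x_1\nabla A_n(b)-s\,x_3\nabla A_{n+s}(b),
\end{gather*}
and likewise for $b'$. With \eqref{same}, the first identity gives $x_3'=x_3$, and then the third gives $x_1'=x_1$. Thus $x'=x$ and $\epsilon=1$. The second identity now shows that $y_1$ and $y_1'$ have the same parity. Since $y,y'\in\{x+s\e_1,x+s\e_2\}$, we get $y'=y$.

\step3 By Steps 1 and 2, the functions $W\in\mathcal W$ which violate (ii) or (iii) lie in finitely many proper subspaces. These cannot cover a real vector space.
\end{proof}

The bonds in (iii) are those on which we shall prescribe the force. Next we check that there are enough of them. Let $\mathcal F$ be the set of bonds inside $C_{2L}$ which meet $P_L$. Their endpoints belong to $R'$.

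\begin{proposition}\label{conn}
The graph $(R',\mathcal F)$ is connected.
\end{proposition}

\begin{proof}
We use the coordinates $\ell$. The sites of $C_{2L}$ with $\ell_3=L$ are the points $(p,q,L)$ with $2\le p,q\le2L-2$ and $p+q$ even.

Two such sites which differ by $(1,1,0)$ are joined by a bond of $\mathcal F$. Two such sites $(p,q,L)$ and $(p+1,q-1,L)$ are joined through $(p+1,q,L+1)\in C_{2L}$. Diagonal moves connect all the squares of one color on a chessboard, so all these sites lie in one component.

A site $(p,q,L+1)$ of $C_{2L}$ has $p+q$ odd, so $p$ and $q$ are not both $2$. Hence one of its neighbors $(p-1,q,L)$ and $(p,q-1,L)$ lies in $C_{2L}$. Similarly, for a site $(p,q,L-1)$ of $C_{2L}$, one of $(p+1,q,L)$ and $(p,q+1,L)$ lies in $C_{2L}$.

Thus the sites of $C_{2L}$ with $|\ell_3-L|\le1$ lie in one component. The same holds for $\ell_1$ and $\ell_2$, and all three sets contain $(L,L,L)$.
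\end{proof}

We now come to the inductive step. Recall that $f(t)=V'(t)-t$ is odd.

\begin{definition}
A \emph{block of size $L$} is a pair $(v,j)$, where $v:\overline C_L\to\R$ and $j$ is a current supported on the bonds inside $C_L$, such that
\begin{align}
&(\Delta-m^2)v+\dv j=0&&\text{on }C_L,\label{B1}\\
&|f(\nabla v(b))-j(b)|\le K&&\text{for every bond $b$ inside }C_L.\label{B2}
\end{align}
\end{definition}

\begin{proposition}\label{ext}
Let $V$ be universal with constant $K$, let $(v,j)$ be a block of size $L$, and let $T>0$. There is a block $(v',j')$ of size $2L$ such that:
\begin{itemize}
\item[(i)] on each of the eight translates of $C_L$ in $C_{2L}$, and on the bonds inside it, $(v',j')$ is the corresponding translate of $(v,j)$;
\item[(ii)] $|\nabla v'(b)|\ge T$ for every bond $b$ inside $C_{2L}$ which meets $R_L$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em(Step 1)} Extend $(v,j)$ to a $\Gamma_L$-periodic pair $(\tilde v,\tilde j)$, with $\tilde v=0$ on $P_L$ and $\tilde j=0$ on the bonds which meet $R_L$. By \eqref{B1}, the error
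\[
\rho=(\Delta-m^2)\tilde v+\dv\tilde j
\]
vanishes on $C_{2L}\setminus R'$.

Let $z$ be the site with $\ell(z)=(1,3,L)$. It lies outside $C_{2L}$. Its neighbors in $C_{2L}$ have coordinates $(2,4,L)$ and $(2,3,L+1)$, so both lie in $R'$. Adding a number $s$ to $\tilde v(z)$ adds $s$ to $\rho$ at these two sites, and changes $\rho$ nowhere else in $C_{2L}$. We do this, keeping the notation, so as to obtain
\[
\sum_{x\in R'}\rho(x)=0 .
\]
By Proposition~\ref{conn}, there is then a current $j^*$, supported on a spanning tree of $(R',\mathcal F)$, with
\begin{equation}\label{fix}
\dv j^*=-\rho\qquad\text{on }C_{2L}.
\end{equation}

\step2 Take $W$ from Proposition~\ref{walls}, with $\mathcal B$ the set of bonds inside $C_{2L}$. Let $\mathcal B_R$ consist of the bonds of $\mathcal B$ which meet $R_L$. By part (ii) of that proposition, we can orient each $b\in\mathcal B_R$ so that
\[
t_b:=\nabla W(b)>0 .
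\]
If $t_b=t_{b'}$ for two distinct bonds, then by part (iii) neither belongs to $\mathcal F$, and so $j^*(b)=j^*(b')=0$. Consequently there are $0<\delta<\min_bt_b$ and a continuous function $g$ on $(0,\infty)$ such that
\[
g(t)=j^*(b)\qquad\text{whenever }b\in\mathcal B_R\text{ and }|t-t_b|\le\delta .
\]
Let $I\subset(0,\infty)$ be a compact interval containing all these values of $t$. By universality we can choose $M$ with $|f(Mt)-g(t)|\le K$ on $I$, and so large that
\[
|\nabla\tilde v(b)|\le\delta M,\qquad M(t_b-\delta)\ge T\qquad\text{for all }b\in\mathcal B_R .
\]

\step3 Put $v'=\tilde v+MW$ on $\overline C_{2L}$. Put $j'=\tilde j+j^*$ on $\mathcal B$, and $j'=0$ elsewhere. The current $\tilde j$ vanishes on the bonds joining $C_{2L}$ to its complement, because these bonds meet $R_L$. Hence \eqref{fix} and $(\Delta-m^2)W=0$ give \eqref{B1} for $(v',j')$.

The function $W$ vanishes outside $R_L$, and $j^*$ vanishes outside $\mathcal B_R$. This proves (i), and also \eqref{B2} for the bonds of $\mathcal B\setminus\mathcal B_R$.

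Finally let $b\in\mathcal B_R$. Then $\nabla v'(b)=Mt$ for some $t$ with $|t-t_b|\le\delta$, while $j'(b)=j^*(b)=g(t)$. This gives both \eqref{B2} and (ii).
\end{proof}

\subsection*{Proof of Theorem~\ref{ground}}
{\em(Step 1)} Put $L_k=2^k$. The pair $(v_3,j_3)=(0,0)$ is a block of size $L_3$. For $k\ge3$, obtain $(v_{k+1},j_{k+1})$ from $(v_k,j_k)$ by Proposition~\ref{ext} with $T=T_k$.

Let $\Omega$ be the compact group $\varprojlim\Z^3/\Gamma_{L_k}$, with its Haar probability measure $\bP$. The group $\Z^3$ is dense in $\Omega$, so it acts ergodically by translations. For $\omega=(\omega_k)\in\Omega$, call a site $x$ \emph{$k$-good} if $x+\omega_k$ is congruent modulo $\Gamma_{L_k}$ to a site $y\in C_{L_k}$. In this case set
\[
u_\omega(x)=v_k(y).
\]
If both endpoints of a bond are $k$-good, the bond corresponds to a bond inside $C_{L_k}$, and we define $j_\omega$ on it by $j_k$.

A $k$-good site is $(k+1)$-good, and by Proposition~\ref{ext}(i) the definitions do not depend on $k$. Each $\ell_i(x+\omega_k)$ is uniform modulo $L_k$, so $x$ fails to be $k$-good with probability at most $9/L_k$. Hence $(u_\omega,j_\omega)$ is almost surely defined everywhere. It depends equivariantly on $\omega$, and so its law is stationary and ergodic.

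\step2 Put $J=\nabla u+j$. Almost surely, for each $x$, the site $x$ and its six neighbors are $k$-good for large $k$. Then \eqref{B1} and \eqref{B2} give
\[
\dv J(x)=m^2u(x),\qquad|J-V'(\nabla u)|=|j-f(\nabla u)|\le K
\]
at $x$ and on the bonds at $x$. This is \eqref{ags}.

Let $L=L_k$, and let $y$ be the site with $\ell(y)=(L,L,L)$. The bond $(y,y+\e_1)$ is inside $C_{2L}$ and meets $R_L$. So $|\nabla v_{k+1}|\ge T_k$ on it, by Proposition~\ref{ext}(ii). The event $\omega_{k+1}\equiv y$ has probability $2/(2L)^3=p_k$, which proves \eqref{tail}. \qed

\section{Between ground states and Gibbs measures}\label{s4}

In this section $d\geq2$ and the potential $V$ are arbitrary. We show that thermal fluctuations are square integrable, no matter how large the underlying ground state is.

\begin{theorem}\label{transfer}
Let $\beta>0$ and $\bS\in\{\R,\Z\}$.
\begin{itemize}
\item[(i)] Let $m\geq 0$. Let $(u,J)$ be random and satisfy \eqref{ags} with a deterministic $K$, and let $[u]$ be stationary and ergodic. Then there is a stationary ergodic coupling of $[u]$ with a field $[\phi]$, whose law is an ergodic Gibbs measure, such that
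\begin{equation}\label{close}
\E\big[(\nabla\phi(b)-\nabla u(b))^2\big]<\infty\qquad\text{for all }b .
\end{equation}
\item[(ii)] Let $m=0$. Let $F=V'$, or let $F(t)=\kappa t$ with $\kappa>0$ and $V'-F$ bounded. Let $\nabla\phi$ have the law of an ergodic Gibbs measure. Then there is a stationary ergodic coupling of $\nabla\phi$ with the gradient of a real function $u$, such that $\dv F(\nabla u)=0$ and \eqref{close} holds.
\end{itemize}
\end{theorem}

Both parts rest on an elementary finite volume estimate. Put
\[
\cD_\Lambda(\psi)=\sum_{b\text{ meets }\Lambda}\nabla\psi(b)^2+m^2\sum_{x\in\Lambda}\psi(x)^2 .
\]

\begin{proposition}\label{thermal}
Let $\Lambda$ be finite. Suppose that $(u,J)$ satisfies \eqref{ags} at the sites of $\Lambda$ and on the bonds which meet $\Lambda$. Let $\phi$ be sampled from $\gamma_\Lambda$, with a boundary condition such that $|\phi-u|\le1$ outside $\Lambda$. Then
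\[
\E\,\cD_\Lambda(\phi-u)\le c_0|\Lambda|,
\]
where $c_0$ depends only on $d,m,\beta,c_\pm$ and $K$.
\end{proposition}

\begin{proof}
Write $\psi=\phi-u$ and $\cD=\cD_\Lambda(\psi)$, and put
\[
G=\sum_{b\text{ meets }\Lambda}\big[V(\nabla u+\nabla\psi)-V(\nabla u)-J\,\nabla\psi\big](b)+\frac{m^2}2\sum_{x\in\Lambda}\psi(x)^2 .
\]
The difference $H_\Lambda(\phi)-G$ is an affine function of $\psi$. For $x\in\Lambda$, the coefficient of $\psi(x)$ in it is $m^2u(x)-\dv J(x)=0$. Hence the density of $\phi$ in $\Lambda$ is proportional to $\exp(-\beta G)$.

At most $2d|\Lambda|$ bonds meet $\Lambda$. Taylor's formula and the inequality $K|t|\le c_-t^2/4+K^2/c_-$ give
\[
\frac{c_-}4\cD-c_1|\Lambda|\le G\le c_+\cD+c_1|\Lambda|,\qquad c_1=\frac{2dK^2}{c_-} .
\]
Therefore, with integrals taken over $\phi\in\bS^\Lambda$,
\[
\E\exp\Big(\frac{\beta c_-}8\cD\Big)\le\exp(2\beta c_1|\Lambda|)\ \frac{\int\exp(-\beta c_-\cD/8)}{\int\exp(-\beta c_+\cD)} .
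\]

For the denominator, restrict to the set where $|\psi|\le1$ on $\Lambda$. This set has measure at least $1$, and on it $\cD\le(8d+m^2)|\Lambda|$.

For the numerator, keep in $\cD$ only the bonds $(x-\e_1,x)$ with $x\in\Lambda$, and integrate the variables in decreasing order of $x_1$. Each variable contributes at most
\[
\sup_{a\in\R}\int_{\bS}\exp\big(-\beta c_-(s-a)^2/8\big)\,{\rm d}s<\infty .
\]
Thus the expectation is at most $\exp(c_2|\Lambda|)$ for a constant $c_2$, and Jensen's inequality finishes the proof.
\end{proof}

We shall use the standard fact that almost every ergodic component of a translation invariant Gibbs measure is a Gibbs measure; see \cite[Chapter 14]{Ge} and \cite[Chapter 3]{Sh}. It requires no moments. Invariant events agree almost surely with tail events, and conditioning on a tail event preserves the equations $\mu\gamma_\Lambda=\mu$.

\subsection*{Proof of Theorem~\ref{transfer}}
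Let $\Lambda_n=\{-n,\dots,n\}^d$. Let $X_n$ be uniform in $\Lambda_n$, and independent of everything else. When $m=0$ we represent a given gradient field by the function which vanishes at $0$.

\step1 We start with (i). Given $(u,J)$, sample $\phi_n$ from $\gamma_{\Lambda_n}$ with boundary condition $\lfloor u\rfloor$, and put $\psi_n=\phi_n-u$. Outside $\Lambda_n$ we have $|\psi_n|\le1$. So Proposition~\ref{thermal} gives, for each fixed $b$ and $x$,
\begin{equation}\label{avg}
\E\,\nabla\psi_n(b+X_n)^2\le c_0+4,\qquad m^2\,\E\,\psi_n(x+X_n)^2\le c_0+m^2 .
\end{equation}
Let $\nu_n$ be the law of $([u],[\phi_n])$ translated by $X_n$. Its first marginal does not depend on $n$, so \eqref{avg} shows that the sequence $\nu_n$ is tight in the product topology.

Let $\nu$ be a limit point. It is stationary, because the laws of $X_n$ and $X_n+y$ are asymptotically equal in total variation. It satisfies \eqref{close}, by \eqref{avg} and Fatou's lemma.

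\step2 Let $\mu_n$ and $\mu$ be the second marginals of $\nu_n$ and $\nu$. Let $\Lambda$ be finite, and let $h$ be a bounded continuous function of finitely many coordinates of $[\phi]$. By dominated convergence, $\gamma_\Lambda h$ is again such a function. Since $\gamma_{\Lambda_n}\gamma_{\Lambda'}=\gamma_{\Lambda_n}$ for $\Lambda'\subset\Lambda_n$, we have
\[
\Big|\int(h-\gamma_\Lambda h)\,{\rm d}\mu_n\Big|\le2\|h\|_\infty\,\bP(\Lambda+X_n\not\subset\Lambda_n)\longrightarrow0 .
\]
Thus $\mu$ is a Gibbs measure.

Now decompose $\nu$ into ergodic components. Almost every component satisfies \eqref{close}, and has the ergodic law of $[u]$ as its first marginal. The second marginals are ergodic and average to $\mu$. So they form the ergodic decomposition of $\mu$, and almost all of them are Gibbs measures. A typical component proves (i).

\step3 For (ii), let $u_n$ agree with $\phi$ outside $\Lambda_n$ and solve $\dv F(\nabla u_n)=0$ in $\Lambda_n$. It exists and is unique, being the minimizer of a strictly convex coercive energy. It depends only on the values of $\phi$ outside $\Lambda_n$, and this dependence commutes with adding constants.

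Apply Proposition~\ref{thermal} with $J=F(\nabla u_n)$ and $K=\sup|V'-F|$. By the Gibbs property,
\[
\E\,\cD_{\Lambda_n}(\phi-u_n)\le c_0|\Lambda_n| .
\]
As in Step 1, the laws of $(\nabla u_n,\nabla\phi)$ translated by $X_n$ are tight, and any limit point is stationary and satisfies \eqref{close}. At each fixed site, the equation $\dv F(\nabla u)=0$ is a closed condition which holds with probability tending to $1$. So it holds almost surely in the limit. Since the law of $\nabla\phi$ is ergodic, a typical ergodic component of the limit proves (ii). \qed

\subsection{Proof of Theorem~\ref{main}}

Choose $T_k$ so large that $p_kT_k^2\to\infty$ and $p_k\Psi(T_k/2)\to\infty$. Take $(u,J)$ from Theorem~\ref{ground}, and couple it with an ergodic Gibbs measure by Theorem~\ref{transfer}(i). Let $b=(0,\e_1)$, and let $c$ be the finite expectation in \eqref{close}. By \eqref{tail} and Chebyshev's inequality,
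\[
\bP\big(|\nabla\phi(b)|\ge T_k/2\big)\ge p_k-4cT_k^{-2}\ge p_k/2
\]
for large $k$. Hence $\E\,\Psi(|\nabla\phi(b)|)\ge p_k\Psi(T_k/2)/2$ for large $k$, and this expectation is infinite.

Next let $\mu^1,\mu^2,\dots$ be any list of ergodic Gibbs measures. Choose $t_k\uparrow\infty$ such that $\mu^i(|\nabla\phi(b)|\ge t_k)\le2^{-k}$ for $i\le k$, and put
\[
\Psi(t)=\min\big(t^2,\ \#\{k:t_k\le t\}\big).
\]
Then $\Psi(|\nabla\phi(b)|)$ is integrable for every $\mu^i$. The measure constructed above for this $\Psi$ is therefore not on the list. It is not tempered, because $\Psi(t)\le t^2$. So there are uncountably many non-tempered ergodic Gibbs measures. The last assertion is Remark~\ref{sfe}. \qed

\begin{corollary}
Let $m=0$. The answer to the Problem is the same for all $\beta$ and both choices of $\bS$, and it is the same for any two potentials whose derivatives differ by a bounded function.
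\end{corollary}

\begin{proof}
Suppose that there is a non-tempered ergodic Gibbs measure for $V$. Theorem~\ref{transfer}(ii), with $F=V'$, gives a ground state $u$ whose gradient is stationary, ergodic and not square integrable. If $\widetilde V'-V'$ is bounded, then $(u,V'(\nabla u))$ is an approximate ground state for $\widetilde V$. Now apply Theorem~\ref{transfer}(i) to $\widetilde V$, with any $\beta$ and $\bS$.
\end{proof}

\section{The two-dimensional case, and bounded perturbations}\label{s5}

We use the following results, neither of which assumes any moments.

\begin{theorem}[Bou-Rabee {\cite[Theorems 1.1 and 1.5(a)]{BR}}]\label{BR}
Let $h$ be a random real function on $\Z^d$ with translation invariant law. Then $h$ is almost surely constant in each of the following cases.
\begin{itemize}
\item[(i)] $\Delta h=0$ almost surely.
\item[(ii)] $d=2$ and $\dv(a\nabla h)=0$ almost surely. Here the $a(b)$ are symmetric conductances which depend measurably on the randomness and lie between two deterministic positive constants.
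\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{pos}}

Take an ergodic Gibbs measure. Apply Theorem~\ref{transfer}(ii), with $F=V'$ in case (a) and $F(t)=\kappa t$ in case (b). For each $i$, the function
\[
h_i(x)=u(x+\e_i)-u(x)
\]
is stationary, since it is a component of $\nabla u$.

In case (b) it is harmonic. In case (a), subtracting the equation $\dv V'(\nabla u)=0$ from its translate by $\e_i$ gives
\[
\dv(a\nabla h_i)=0,\qquad a(b)=\int_0^1V''\big(\nabla u(b)+s\nabla h_i(b)\big)\,{\rm d}s\in[c_-,c_+].
\]
These conductances are symmetric because $V''$ is even.

In both cases Theorem~\ref{BR} shows that $h_i$ is constant in $x$. By ergodicity the constant is deterministic. So $\nabla u$ is deterministic, and \eqref{close} says that the Gibbs measure is tempered.

For $\bS=\R$, decompose a translation invariant Gibbs measure into ergodic components. Almost every one is a tempered ergodic Gibbs measure, and hence is some $\mu_a$ by Theorem~\ref{FS}. \qed

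\end{document}
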